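\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vp}{\boldsymbol{\varphi}}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\tY}{\tilde{\mathbf{Y}}}
\newcommand{\bu}{\bar{\mathbf{u}}}
\newcommand{\bY}{\bar{\mathbf{Y}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{{\rm div}_\omega}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \,{\rm d}\omega}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{The semigeostrophic limit for symmetric flows of a compressible fluid}
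\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weakly forced rotating gas with translational or axial symmetry is expected to follow the semigeostrophic, or Eliassen, balance equations. We show that every dissipative solution of the compressible Euler system does so, as long as the balanced flow stays smooth and stable in the sense of Cullen. The error is of second order in the Rossby number, and this rate is optimal. If the container and the forcing are analytic, suitably prepared solutions remain free of fast oscillations up to an exponentially small error.
\end{abstract}

\section{Introduction}
\label{i}

\emph{Balanced models} describe the slow motion of a rotating stratified fluid by neglecting part of its acceleration. Eliassen \cite{Eli} proposed such a model for the meridional circulation in a forced vortex. Hoskins and Bretherton \cite{HB} used its planar counterpart, the \emph{semigeostrophic system}, to explain the formation of fronts. In contrast with the quasigeostrophic theory, the vorticity and the variations of the stratification need not be small. Cullen and Purser \cite{CP} and Shutts and Cullen \cite{SC} added a stability principle: at each time, the fluid parcels should be arranged so as to minimize the energy. This principle links the equations to optimal transport and underlies the existence theory, see Benamou and Brenier \cite{BB}, Cullen and Maroofi \cite{CM} for compressible fluids, and Cullen and Sedjro \cite{CS} for forced vortices. Smooth solutions of incompressible versions were constructed by Loeper \cite{Loe} and by Cheng, Cullen and Feldman \cite{CCF}.

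Much less is known about the \emph{derivation} of these models. The closest result is due to Brenier and Cullen \cite{BC}, who treated the incompressible Boussinesq system in a vertical slice by a relative entropy argument. Their error is of first order in the Rossby number, whereas second order is expected and has been observed numerically, see Cullen \cite{Cul} and Visram, Cotter and Cullen \cite{VCC}. To our knowledge, no derivation from the compressible equations is available.

A related question, going back to Lorenz \cite{Lor}, is whether a balanced flow generates fast waves by itself. Their amplitude is believed to be exponentially small, see the survey by Vanneste \cite{Van}. Estimates of this kind were proved by Cotter and Reich \cite{CR} for a single parcel in a given potential, and by Temam and Wirosoetisno \cite{TW} for the viscous primitive equations.

Our aim is to answer both questions for the inviscid compressible fluid, in the class of symmetric flows. Such a flow is described on a cross-section $\Omega\subset\R^2$ by the density $\vr$, the velocity $\vu$ in the plane of $\Omega$, and a pair $\vY=(\vt,M)$. Here $\vt$ is the potential temperature, an increasing function of the entropy, and $M$ measures the absolute momentum in the direction of symmetry. Suppose that heating and friction are of size $\ep$. Measuring time in units of $1/\ep$ and $\vu$ in units of $\ep$, we may write the Euler system, without any approximation, as
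\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vY)+\Div(\vr\vY\otimes\vu)=\vr\,\vG(t,x,Z,\vY),\qquad Z=\vr\vt,\label{i2}\\
\ep^2\Big(\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)\Big)+\nabla p(Z)+\vr\,(M\nabla a+\nabla\Phi)=0,\label{i3}\\
\vu\cdot\mathbf n|_{\partial\Omega}=0,\label{i4}
\end{gather}
where $\Div\mathbf v=\omega^{-1}{\rm div}(\omega\mathbf v)$ and $\vG=(G_1,G_2)$ is the forcing. The parameter $\ep$ is the (Lagrangian) Rossby number. The given functions $\omega$, $a$, $\Phi$ of $x$ encode the geometry:
\begin{itemize}
\item for a \emph{vertical slice} with Coriolis parameter $f$, gravity $g$ and transversal velocity $v$,
\[
M=v+fx_1,\qquad\omega=1,\qquad a=-fx_1,\qquad\Phi=\tfrac12f^2x_1^2+gx_2;
\]
\item for an \emph{axisymmetric vortex} with azimuthal velocity $v$, where $x_1>0$ is the distance to the axis, $M=(x_1v)^2$, $\omega=x_1$, $a=1/(2x_1^2)$, and $\Phi$ is the gravitational potential.
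\end{itemize}
For the ideal gas, the pressure, the internal energy density and the Exner function are
\begin{equation}\label{i5}
p(Z)=Z^\gamma,\qquad e(Z)=\frac{Z^\gamma}{\gamma-1},\qquad\pi=e'(Z),\qquad\gamma>1.
\end{equation}
Since $\nabla p=Z\nabla\pi$, setting $\ep=0$ turns (\ref{i3}) into the balance relation
\begin{equation}\label{i6}
\vt\nabla\pi+M\nabla a+\nabla\Phi=0.
\end{equation}
Equations (\ref{i1}), (\ref{i2}), (\ref{i4}), (\ref{i6}) form the compressible semigeostrophic system in the first geometry and Eliassen's system in the second.

On the time scale considered, a sound wave crosses $\Omega$ about $1/\ep$ times, and solutions of (\ref{i1}--\ref{i4}) cannot be expected to stay smooth. We therefore work with \emph{dissipative measure-valued solutions}, which exist globally and may contain shocks.

The proof rests on the \emph{relative energy}
\begin{equation}\label{i7}
\intO{\Big(\frac{\ep^2}2\vr|\vu-\tu|^2+e(Z\,|\,\tilde Z)+\vr\,\Lambda(t,\vY\,|\,\tY)\Big)},\qquad{\rm d}\omega=\omega\,{\rm d}x,
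\end{equation}
where, here and below,
\[
F(\vY\,|\,\tY)=F(\vY)-F(\tY)-\nabla F(\tY)\cdot(\vY-\tY).
\]
The relative entropy method goes back to Dafermos \cite{Daf}. We use it in the form developed by Feireisl and Novotn\'y \cite{FN}, where the total energy balance is combined with an entropy inequality tested by a non-constant function. The function $\Lambda$ is a Kantorovich potential of the balanced flow, as in \cite{BC}. For steady flows, (\ref{i7}) is a pseudo-energy of the type used by Bowman and Shepherd \cite{BS}.

Comparing with the balanced flow itself would give an error of order $\ep$ only. We compare instead with a family of \emph{slow flows} that satisfy (\ref{i3}) to high accuracy. They come from a Lagrangian formulation in which the balance relation can be solved, even in the presence of an acceleration, with no loss of spatial derivatives.

The paper is organized as follows. Section \ref{m} contains the hypotheses and the main results. The relative energy inequality is derived in Section \ref{d}. Balanced and slow flows are constructed in Section \ref{s}, and the singular limit is performed in Section \ref{w}. Section \ref{e} is devoted to the existence of dissipative solutions. The limits of the method are discussed in Section \ref{c}.

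\section{Main results}
\label{m}

We assume that $\Omega\subset\R^2$ is a bounded domain of class $C^\infty$, and that $\omega>0$, $a$, $\Phi$ are smooth in a neighbourhood of $\Ov\Omega$. We fix a rectangle
\[
K=[\vt_-,\vt_+]\times[M_-,M_+],\qquad\vt_->0,
\]
which may be arbitrarily large. The forcing is smooth and is switched off at extreme states:
\begin{equation}\label{m1}
\vG\in C^\infty\big([0,\infty)\times\R^2\times[0,\infty)\times K\big),\qquad
\vG=0\ \mbox{ if }\vY\in\partial K\mbox{ or }Z\ge Z_*,
\end{equation}
for some $Z_*>0$. The energy density is
\[
E=\frac{\ep^2}2\vr|\vu|^2+e(Z)+\vr\,(Ma+\Phi).
\]

\subsection{Dissipative solutions to the Euler system}
\label{ds}

Let $\vr_0\ge0$, $\vu_0$, $\vY_0$ be bounded measurable functions, with $\vY_0\in K$. A \emph{dissipative solution} of (\ref{i1}--\ref{i4}) in $(0,T)\times\Omega$ consists of a measurable family of probability measures, indexed by $(t,x)$, on the set of states
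\[
(\vr,\sqrt\vr\,\vu,\vY)\in[0,\infty)\times\R^2\times K,
\]
and of an energy defect $\mathcal D\in L^\infty(0,T)$, $\mathcal D\ge0$. The quantities $\vr\vu$ and $\vr\vu\otimes\vu$ are regarded as functions of $\vr$ and $\sqrt\vr\,\vu$. We write $\av{\cdot}$ for the average over states. The symbol $[\,\cdot\,]_0^\tau$ means the value at time $\tau$ minus the value computed from the initial data. We require that $\av{\vr^\gamma+\vr|\vu|^2}\in L^\infty(0,T;L^1(\Omega))$ and that the following hold for a.a.\ $\tau\in(0,T)$:

\begin{itemize}
\item equations (\ref{i1}), (\ref{i2}) are replaced by the renormalized entropy inequality
\begin{equation}\label{m2}
\Big[\intO{\av{\vr\varphi}}\Big]_0^\tau\ge\int_0^\tau\!\!\intO{\av{\vr\,\big(\partial_t\varphi+\vu\cdot\nabla_x\varphi+\vG\cdot\nabla_Y\varphi\big)}}\dt
\end{equation}
for any $\varphi=\varphi(t,x,\vY)\in C^1([0,T]\times\Ov\Omega\times K)$ with $\partial_\vt\varphi\ge0$;

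\item the momentum equation holds up to a concentration defect,
\begin{multline}\label{m3}
\bigg|\,\ep^2\Big[\intO{\av{\vr\vu}\cdot\vp}\Big]_0^\tau
-\ep^2\int_0^\tau\!\!\intO{\av{\vr\vu\cdot\partial_t\vp+\vr\vu\otimes\vu:\nabla\vp}}\dt\\
-\int_0^\tau\!\!\intO{\av{p(Z)\,\Div\vp-\vr\,(M\nabla a+\nabla\Phi)\cdot\vp}}\dt\,\bigg|\\
\le\int_0^\tau\Big(2\|\nabla\vp\|_\infty+(\gamma-1)\|\Div\vp\|_\infty\Big)\mathcal D\dt,
\end{multline}
for any $\vp\in C^1([0,T]\times\Ov\Omega;\R^2)$ with $\vp\cdot\mathbf n|_{\partial\Omega}=0$;

\item the total energy satisfies
\begin{equation}\label{m4}
\Big[\intO{\av E}\Big]_0^\tau+\mathcal D(\tau)\le\int_0^\tau\!\!\intO{\av{\vr\,(\pi G_1+aG_2)}}\dt.
\end{equation}
\end{itemize}

Note that (\ref{m2}) is an equality if $\varphi$ does not depend on $\vt$. Classical solutions with $\vY\in K$ are dissipative solutions. So are piecewise smooth solutions with $\vY\in K$ and physical shocks, since $M$ is continuous across a shock while $\vt$ increases. For a similar concept in gas dynamics, see B\v rezina and Feireisl \cite{BF}.

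\subsection{Balanced flows}

A \emph{balanced flow} is a solution $\{\bar\vr,\bu,\bY\}$ of (\ref{i1}), (\ref{i2}), (\ref{i4}), (\ref{i6}) of class $C^3([0,T]\times\Ov\Omega)$, with $\bar\vr>0$ and with $\bY$ ranging in the interior of $K$. The energy of a parcel carrying the value $\vY$, placed at the point $x$, is
\[
V(t,x,\vY)=\vt\,\bar\pi(t,x)+Ma(x)+\Phi(x).
\]
Relation (\ref{i6}) says that each parcel sits at a critical point of its energy. The flow is called \emph{stable} if this point is a non-degenerate global minimum: there is $c>0$ such that
\begin{equation}\label{m5}
V\big(t,x,\bY(t,x_0)\big)-V\big(t,x_0,\bY(t,x_0)\big)\ge c\,|x-x_0|^2
\end{equation}
for all $t\in[0,T]$ and $x,x_0\in\Ov\Omega$. This is the strict form of Cullen's principle. It implies that the matrix
\begin{equation}\label{m6}
\mathbb A=\bar\vt\,\nabla^2\bar\pi+\bar M\nabla^2a+\nabla^2\Phi
\end{equation}
is uniformly positive definite. On the other hand, differentiating (\ref{i6}) gives
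\begin{equation}\label{m7}
\mathbb A=-\nabla\bar\pi\otimes\nabla\bar\vt-\nabla a\otimes\nabla\bar M,
\end{equation}
so that $\nabla\bar\pi$ and $\nabla a$ are linearly independent at every point.

Stable states are easy to find. In the slice geometry, take a convex function $\pi_0>0$ with $\partial_2\pi_0<0<\partial_2^2\pi_0$ on the convex hull of $\Ov\Omega$, and let (\ref{i6}) define $\vt_0$ and $M_0$. Then $V$ is uniformly convex in $x$, and (\ref{m5}) holds.

\subsection{Main results}

The first theorem shows that both kinds of solutions exist.

\begin{Theorem}\label{T1}
Under the above hypotheses:

{\rm (i)} For any $\ep>0$, $T>0$ and any initial data as in Section \ref{ds}, the Euler system has a dissipative solution.

{\rm (ii)} Let $\vr_0>0$ and $\vY_0\in{\rm int}\,K$ be of class $C^4(\Ov\Omega)$ and satisfy (\ref{i6}), (\ref{m5}). Then, for some $T>0$, there is a unique balanced flow with these initial values, and it is stable.
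\end{Theorem}

We measure the distance of a dissipative solution to a trio $\{\tilde\vr,\tu,\tY\}$ by
\[
\mathcal N\big(\tau\,|\,\tilde\vr,\tu,\tY\big)=\intO{\av{\ep^2\vr|\vu-\tu|^2+e(Z\,|\,\tilde Z)+\vr|\vY-\tY|^2}}(\tau)+\mathcal D(\tau).
\]
At $\tau=0$ it is computed from the initial data, with $\mathcal D(0)=0$. In the next two theorems, $T$ is the length of \emph{any} interval on which a stable balanced flow exists. The constants $\ep_0$, $c$, $C$ depend on that flow and on the data of the problem, but not on $\ep$ or on the dissipative solution.

\begin{Theorem}\label{T2}
Let $\{\bar\vr,\bu,\bY\}$ be a stable balanced flow on $[0,T]$. Then any dissipative solution with $0<\ep\le\ep_0$ satisfies
\begin{equation}\label{m8}
\mathcal N\big(\tau\,|\,\bar\vr,\bu,\bY\big)\le C\Big(\mathcal N\big(0\,|\,\bar\vr,\bu,\bY\big)+\ep^4\Big)\quad\mbox{for a.a.\ }\tau\in(0,T).
\end{equation}
In particular, if $\mathcal N(0\,|\,\bar\vr,\bu,\bY)=O(\ep^4)$, then, uniformly for a.a.\ $\tau$,
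\begin{equation}\label{m9}
\begin{gathered}
\intO{\av{|\vr-\bar\vr|+|p-\bar p|+\vr|\vY-\bY|}}=O(\ep^2),\\
\intO{\av{\vr|\vu-\bu|^2}}=O(\ep^2).
\end{gathered}
\end{equation}
The first of these bounds cannot be improved to $o(\ep^2)$ unless $\partial_t\bu+\bu\cdot\nabla\bu\equiv0$.
\end{Theorem}

Finally, we call $\{\tilde\vr_\ep,\tu_\ep,\tY_\ep\}$ a \emph{slow family} if
\begin{equation}\label{m10}
\big\|(\tilde\vr_\ep-\bar\vr,\ \tu_\ep-\bu,\ \tY_\ep-\bY)\big\|_{C^1([0,T]\times\Ov\Omega)}\le C\ep^2,
\end{equation}
and if the time derivatives of every order of its particle paths are bounded independently of $\ep$. Such a family carries no oscillations of frequency $1/\ep$ and algebraic amplitude.

\begin{Theorem}\label{T3}
Let $\{\bar\vr,\bu,\bY\}$ be a stable balanced flow on $[0,T]$.

{\rm (i)} For each $n\ge1$ there is a slow family such that any dissipative solution with $0<\ep\le\ep_0(n)$ satisfies, for a.a.\ $\tau\in(0,T)$,
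\[
\mathcal N\big(\tau\,|\,\tilde\vr_\ep,\tu_\ep,\tY_\ep\big)\le C(n)\Big(\mathcal N\big(0\,|\,\tilde\vr_\ep,\tu_\ep,\tY_\ep\big)+\ep^{4n+2}\Big).
\]

{\rm (ii)} Suppose, in addition, that $\partial\Omega$, $\omega$, $a$, $\Phi$ are real analytic, and that $\vG$ is real analytic near the set of points $(t,x,\bar Z(t,x),\bY(t,x))$. Then there is a slow family such that any dissipative solution with $0<\ep\le\ep_0$ satisfies, for a.a.\ $\tau\in(0,T)$,
\[
\mathcal N\big(\tau\,|\,\tilde\vr_\ep,\tu_\ep,\tY_\ep\big)\le C\Big(\mathcal N\big(0\,|\,\tilde\vr_\ep,\tu_\ep,\tY_\ep\big)+\exp(-c/\ep)\Big).
\]
\end{Theorem}

The balanced flow need not be analytic in $x$. Part (ii) says that \emph{every} dissipative solution issuing from the initial state of the slow family follows that family up to an exponentially small error.

\section{Relative energy inequality}
\label{d}

Consider a dissipative solution and a trio $\{\tilde\vr,\tu,\tY\}$ of class $C^1$, with $\tilde\vr>0$ and $\tY\in K$, that satisfies (\ref{i1}), (\ref{i2}), (\ref{i4}). We write $\tilde D=\partial_t+\tu\cdot\nabla_x$ and $\tilde\vG=\vG(t,x,\tilde Z,\tY)$. The error in the momentum equation is
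\begin{equation}\label{d1}
\mathbf r=\ep^2\tilde D\tu+\tilde\vt\nabla\tilde\pi+\tilde M\nabla a+\nabla\Phi.
\end{equation}
Given $\Lambda\in C^3([0,T]\times K)$, we set
\begin{equation}\label{d2}
\begin{gathered}
W(t,x,\vY)=\Lambda\big(t,\vY\,|\,\tY(t,x)\big),\\
\mathbf d(t,x)=(\tilde\pi,a)+\nabla_Y\Lambda(t,\tY),
\end{gathered}
\end{equation}
and
\[
\mathcal E=\intO{\av{\frac{\ep^2}2\vr|\vu-\tu|^2+e(Z\,|\,\tilde Z)+\vr W}}.
\]
We suppose that
\begin{equation}\label{d3}
\partial_\vt\Lambda(t,\vY)\le d_1(t,x)\quad\mbox{for all }t,\,x,\,\vY.
\end{equation}

The auxiliary function
\[
\Xi(t,x,\vY)=\vt\tilde\pi+Ma+\Phi-W
\]
plays the role of an entropy. Indeed, as $\tilde Z\tilde\pi-e(\tilde Z)=\tilde p$,
\begin{equation}\label{d4}
\mathcal E=\intO{\av{E-\ep^2\vr\vu\cdot\tu-\vr\Big(\Xi-\frac{\ep^2}2|\tu|^2\Big)+\tilde p}},
\end{equation}
and $\partial_\vt\Xi=d_1-\partial_\vt\Lambda\ge0$ by (\ref{d3}). We may therefore use $\varphi=\Xi-\frac{\ep^2}2|\tu|^2$ in (\ref{m2}). We also take $\vp=\tu$ in (\ref{m3}) and add (\ref{m4}). This gives
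\begin{equation}\label{d5}
\big[\mathcal E\big]_0^\tau+\mathcal D(\tau)\le\int_0^\tau\!\!\intO{\av{\mathcal R_0}}\dt+C\|\tu\|_{C^1}\int_0^\tau\mathcal D\dt,
\end{equation}
where
\begin{align*}
\mathcal R_0={}&\vr\,(\pi G_1+aG_2)-\ep^2\vr\,(\vu-\tu)\cdot(\partial_t\tu+\vu\cdot\nabla\tu)\\
&-p\,\Div\tu+\vr\,(M\nabla a+\nabla\Phi)\cdot\tu\\
&-\vr\,\big(\tilde D\Xi+(\vu-\tu)\cdot\nabla_x\Xi+\vG\cdot\nabla_Y\Xi\big)+\partial_t\tilde p+\Div(\tilde p\,\tu).
\end{align*}
The last term has zero integral and is added for convenience.

The derivatives of $\Xi$, with $\vY$ regarded as an independent variable, are
\begin{align*}
\tilde D\Xi&=\vt\tilde D\tilde\pi+(M\nabla a+\nabla\Phi)\cdot\tu-\tilde DW,\\
\vG\cdot\nabla_Y\Xi&=\tilde\pi G_1+aG_2-\vG\cdot\nabla_YW,\\
\nabla_x\Xi&=\mathbf r-\ep^2\tilde D\tu+\sum_j(Y_j-\tilde Y_j)\nabla d_j.
\end{align*}
The last formula follows from $\nabla_xW=-\sum_j(Y_j-\tilde Y_j)\nabla_x\big[\partial_{Y_j}\Lambda(t,\tY)\big]$. Next, since $\tilde D\tY=\tilde\vG$,
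\begin{align}
\mathcal Q:={}&\tilde DW+\vG\cdot\nabla_YW\nonumber\\
={}&(\partial_t\Lambda)(t,\vY\,|\,\tY)+\tilde\vG\cdot(\nabla_Y\Lambda)(t,\vY\,|\,\tY)\label{d6}\\
&+(\vG-\tilde\vG)\cdot\big(\nabla_Y\Lambda(t,\vY)-\nabla_Y\Lambda(t,\tY)\big).\nonumber
\end{align}

It remains to collect the terms containing the pressure. We have
\[
\partial_t\tilde p+\Div(\tilde p\,\tu)=\tilde Z\tilde D\tilde\pi+\tilde p\,\Div\tu,\qquad
\tilde D\tilde\pi=e''(\tilde Z)\big(\tilde\vr\tilde G_1-\tilde Z\,\Div\tu\big).
\]
Using $p'=Ze''$ and $p=(\gamma-1)e$, we get
\begin{multline*}
\vr G_1(\pi-\tilde\pi)-Z\tilde D\tilde\pi-p\,\Div\tu+\partial_t\tilde p+\Div(\tilde p\,\tu)\\
=\mathcal H-(\gamma-1)\,e(Z\,|\,\tilde Z)\,\Div\tu,
\end{multline*}
where
\begin{equation}\label{d7}
\mathcal H=\vr G_1(\pi-\tilde\pi)-\tilde\vr\tilde G_1e''(\tilde Z)(Z-\tilde Z).
\end{equation}

The two terms containing $\ep^2\vr(\vu-\tu)\cdot\tilde D\tu$ cancel. Thus (\ref{d5}) becomes the \emph{relative energy inequality}
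\begin{align}
\big[\mathcal E\big]_0^\tau+\mathcal D(\tau)\le{}&-\int_0^\tau\!\!\intO{\av{\ep^2\vr(\vu-\tu)\otimes(\vu-\tu):\nabla\tu}}\dt\nonumber\\
&-(\gamma-1)\int_0^\tau\!\!\intO{\av{e(Z\,|\,\tilde Z)}\Div\tu}\dt\nonumber\\
&+\int_0^\tau\!\!\intO{\av{\vr\mathcal Q+\mathcal H}}\dt\label{d8}\\
&-\int_0^\tau\!\!\intO{\Big\langle\vr(\vu-\tu)\cdot\Big(\mathbf r+\sum_j(Y_j-\tilde Y_j)\nabla d_j\Big)\Big\rangle}\dt\nonumber\\
&+C\|\tu\|_{C^1}\int_0^\tau\mathcal D\dt.\nonumber
\end{align}
Stability has not been used so far. The fourth integral is the dangerous one, because $\mathcal E$ controls $\ep(\vu-\tu)$ rather than $\vu-\tu$. We will need both $\mathbf r$ and $\nabla\mathbf d$ to be small.

\section{Balanced and slow flows}
\label{s}

\subsection{Lagrangian formulation}

Fix $\alpha\in(0,1)$ and $k\in\{2,3\}$, and write $C^{k,\alpha}=C^{k,\alpha}(\Ov\Omega)$. Let $b$ be the signed distance to $\partial\Omega$, let $\mathsf Z=(e')^{-1}$, and let $\vr_0$ be the initial density of the balanced flow. We describe a state by a diffeomorphism $X$ of $\Ov\Omega$ and by $\Pi=\pi\circ X$, $y=\vY\circ X$. For $\vz=(X,\Pi)$, $y$ and a vector field $A$, all of class $C^{k,\alpha}$, we put
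\[
\mathcal F(\vz,y,A)=\begin{pmatrix}
y_1\nabla\Pi+y_2\nabla(a\circ X)+\nabla(\Phi\circ X)+\sum_jA_j\nabla X_j\\[2pt]
\mathsf Z(\Pi)\,\omega(X)\det\nabla X-\vr_0\,\omega\,y_1\\[2pt]
b(X)|_{\partial\Omega}
\end{pmatrix}.
\]
Since $\curl(f\nabla g)=\nabla f\times\nabla g$, the map $\mathcal F$ takes values in the Banach space
\[
\mathcal B=\big\{\beta\in C^{k-1,\alpha}\ :\ \curl\beta\in C^{k-1,\alpha}\big\}\times C^{k-1,\alpha}\times C^{k,\alpha}(\partial\Omega).
\]
It is built from bounded multilinear maps and compositions with fixed smooth functions. Hence $\mathcal F$ is smooth near any state with $\Pi>0$, and it is real analytic under the hypotheses of Theorem \ref{T3}(ii).

If $X$ is $C^1$-close to a diffeomorphism of $\Ov\Omega$ and $b(X)=0$ on $\partial\Omega$, then $X$ is again a diffeomorphism of $\Ov\Omega$. Suppose that a curve of such states satisfies
\begin{equation}\label{s1}
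\mathcal F(\vz,y,A)=0,\qquad\partial_ty=\vG\big(t,X,\mathsf Z(\Pi),y\big).
\end{equation}
Define Eulerian fields by $\tu\circ X=\partial_tX$, $\tY\circ X=y$ and $\tilde\vr\circ X=\mathsf Z(\Pi)/y_1$. They solve (\ref{i1}), (\ref{i2}), (\ref{i4}). The first component of $\mathcal F$ is the pull-back of the left-hand side of (\ref{i6}), increased by $A\circ X^{-1}$. Therefore the error (\ref{d1}) is given by
\begin{equation}\label{s2}
\mathbf r\circ X=\ep^2\partial_t^2X-A.
\end{equation}
Balanced flows correspond to $A=0$.

\begin{Lemma}\label{L1}
Let $\mathcal F(\vz,y,0)=0$, where $X$ is a diffeomorphism of $\Ov\Omega$, $\Pi>0$ and $y_1>0$. Suppose that the matrix (\ref{m6}) of the corresponding Eulerian state is positive definite on $\Ov\Omega$. Then $D_\vz\mathcal F(\vz,y,0)$ is an isomorphism of $C^{k,\alpha}(\Ov\Omega;\R^3)$ onto $\mathcal B$.
\end{Lemma}

\noindent{\bf Proof.} The Eulerian fields $\bY$, $\bar\pi$ belong to $C^{k,\alpha}$. By (\ref{i6}), even $\nabla\bar\pi\in C^{k,\alpha}$. Consequently, the variations of $\vz$ are in one-to-one correspondence with pairs $\xi,\sigma\in C^{k,\alpha}$ through
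\[
\delta X=\xi\circ X,\qquad\delta\Pi=(\sigma+\xi\cdot\nabla\bar\pi)\circ X.
\]
The pull-back by $X$ and multiplication of the second component by the Jacobian are isomorphisms of $\mathcal B$. Using (\ref{i6}) to remove the terms with $\nabla\xi$ from the first component, we are led to the problem
\begin{equation}\label{s3}
\bar\vt\nabla\sigma+\mathbb A\xi=\beta,\qquad\Div(\bar Z\xi)+\frac{\sigma}{e''(\bar Z)}=h,\qquad\xi\cdot\mathbf n|_{\partial\Omega}=g,
\end{equation}
with given $(\beta,h,g)\in\mathcal B$.

Substituting $\xi=\mathbb A^{-1}(\beta-\bar\vt\nabla\sigma)$, we obtain a conormal problem for the operator
\[
\sigma\mapsto-\Div\big(\bar Z\bar\vt\,\mathbb A^{-1}\nabla\sigma\big)+\frac{\sigma}{e''(\bar Z)},\qquad\mathbb A\in C^{k-1,\alpha}.
\]
By Schauder theory \cite[Chapter 6]{GT}, it has a unique solution $\sigma\in C^{k,\alpha}$. Thus (\ref{s3}) has a unique solution with $\xi\in C^{k-1,\alpha}$, and we have to gain one more derivative of $\xi$.

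By (\ref{s3}), both ${\rm div}\,\xi$ and $\curl(\mathbb A\xi)=\curl\beta-\nabla\bar\vt\times\nabla\sigma$ belong to $C^{k-1,\alpha}$. Solve $\Delta\phi={\rm div}\,\xi$, $\partial_{\mathbf n}\phi=g$, so that $\phi\in C^{k+1,\alpha}$. The field $\xi-\nabla\phi$ is solenoidal and tangent to the boundary. Hence it equals $\nabla^\perp\psi$, where $\psi\in C^{k,\alpha}$ is constant on each component of $\partial\Omega$.

The curl of each column of $\mathbb A$ belongs to $C^{k-1,\alpha}$, because the third derivatives of $\bar\pi$ cancel in (\ref{m6}). Expanding $\curl(\mathbb A\xi)$, we therefore find that
\[
\mathbb A_{22}\,\partial_1^2\psi-2\mathbb A_{12}\,\partial_1\partial_2\psi+\mathbb A_{11}\,\partial_2^2\psi\in C^{k-1,\alpha}.
\]
Schauder regularity for the Dirichlet problem gives $\psi\in C^{k+1,\alpha}$, so $\xi\in C^{k,\alpha}$. The bounded map $D_\vz\mathcal F$ is thus bijective. \hfill$\square$

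\subsection{Proof of Theorem \ref{T1}(ii)}

Take $k=3$ and apply Lemma \ref{L1} at the state $X={\rm id}$, $\Pi=\pi_0$, $y=\vY_0$. By the implicit function theorem, the equation $\mathcal F(\vz,y,0)=0$ determines $\vz$ locally as a smooth function of $y$. Then (\ref{s1}) is an ordinary differential equation for $y$ in $C^{3,\alpha}$. Its local solution yields Eulerian fields of class $C^3$.

Consider the left-hand side of (\ref{m5}) as a function of $x$. It vanishes at $x_0$ together with its gradient, and it depends continuously on $t$ in the $C^2$ norm, uniformly in $x_0$. Hence (\ref{m5}) persists for a short time, with $c/2$ in place of $c$.

Finally, any balanced flow defines a continuous curve in $C^{2,\alpha}$ that solves (\ref{s1}) with $A=0$. Uniqueness thus follows from the same argument with $k=2$.

\subsection{Slow flows}

Let a stable balanced flow on $[0,T]$ be given, and let $(\bar\vz,\bar y)$ be its Lagrangian form, with $\bar X(0)={\rm id}$. From now on $k=2$, and $\|\cdot\|$ is the norm of $C^{2,\alpha}$.

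\begin{Proposition}\label{P1}
For each $n\ge1$ there is a slow family that solves (\ref{i1}), (\ref{i2}), (\ref{i4}) and satisfies $\|\mathbf r\|_\infty\le C(n)\,\ep^{2n+2}$. Under the hypotheses of Theorem \ref{T3}(ii), there is such a family with $\|\mathbf r\|_\infty\le C\ep^2\exp(-c/\ep)$.
\end{Proposition}

\noindent{\bf Proof.}

\medskip
{\bf Step 1:} The curve $(\bar\vz,\bar y)$ is compact, and Lemma \ref{L1} applies at each of its points. Thus there is $r>0$ such that, whenever $\|y-\bar y(t)\|+\|A\|<r$, the equation $\mathcal F=0$ has a unique solution $\vz=\mathcal Z(y,A)$ close to $\bar\vz(t)$. The function $\mathcal Z$ is locally independent of $t$, and each of its derivatives is bounded in this tube. In particular, $\bar y$ and $\bar\vz$ are smooth in time.

Given a curve $A=A(t)$, we solve (\ref{s1}) with $\vz=\mathcal Z(y,A)$ and $y(0)=\bar y(0)$. By Gronwall's lemma, there is $r_0>0$ such that the solution exists on $[0,T]$ whenever $\sup_t\|A\|\le r_0$. Differentiating the equation in time, we get, for every $j$,
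\begin{equation}\label{s4}
\big\|(\vz-\vz',y-y')\big\|_{C^j([0,T];C^{2,\alpha})}\le L_j\,\|A-A'\|_{C^j([0,T];C^{2,\alpha})},
\end{equation}
provided that, in addition, $A$ and $A'$ lie in the unit ball of $C^j([0,T];C^{2,\alpha})$.

\medskip
{\bf Step 2:} Put $A^0=0$. Let $(\vz^n,y^n)$ be the solution associated with $A^n$, and define
\[
A^{n+1}=\ep^2\partial_t^2X^n.
\]
By (\ref{s2}), the error of the $n$-th approximation is $(A^{n+1}-A^n)\circ(X^n)^{-1}$. Clearly $A^1=O(\ep^2)$ in every $C^j$. By (\ref{s4}),
\[
\|A^{n+1}-A^n\|_{C^j}\le L_{j+2}\,\ep^2\,\|A^n-A^{n-1}\|_{C^{j+2}}.
\]
By induction, $A^{n+1}-A^n=O(\ep^{2n+2})$ and $A^n=O(\ep^2)$ in every $C^j$.

Using (\ref{s4}) once more, we see that $(\vz^n,y^n)-(\bar\vz,\bar y)=O(\ep^2)$ in $C^j([0,T];C^{2,\alpha})$ for every $j$. This bounds all time derivatives of the particle paths. It also implies (\ref{m10}), since composition with the inverse of a diffeomorphism is locally Lipschitz from $C^2$ to $C^1$. The first assertion is proved.

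\medskip
{\bf Step 3:} In the analytic case we optimize the number of iterations, following the classical argument of Neishtadt \cite{Nei}. The map $\mathcal Z$ and the right-hand side of the equation for $y$ are now real analytic. Hence so are $\bar y$ and $\bar\vz$, as functions of time. Let
\[
S_\delta=\{t\in\mathbb C:\ {\rm dist}(t,[0,T])<\delta\}.
\]
For some $\delta>0$, the curve $(\bar\vz,\bar y)$ has a bounded holomorphic extension to $S_{2\delta}$, with values in the complexified spaces. Moreover, $\mathcal Z$ and the right-hand side of (\ref{s1}) are holomorphic, with bounded first derivatives, in a complex tube around this curve.

Let $0<\delta'\le\delta$, and let $A$ be holomorphic in $S_{\delta'}$ with $\|A\|\le r_0$, where $r_0$ is reduced if necessary. The set $S_{\delta'}$ is convex, so we may integrate (\ref{s1}) along segments issuing from $0$. We obtain a holomorphic solution in $S_{\delta'}$, and Gronwall's lemma gives
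\begin{equation}\label{s5}
\sup_{S_{\delta'}}\big\|(\vz-\vz',y-y')\big\|\le L\sup_{S_{\delta'}}\|A-A'\|,
\end{equation}
with $L$ independent of $\delta'$.

Set $\eta=2\sqrt L\,\ep$ and $C_0=\sup_{S_\delta}\|\partial_t^2\bar X\|$, and suppose that $2C_0\ep^2\le r_0$. We claim that
\begin{equation}\label{s6}
\sup_{S_{\delta-n\eta}}\|A^{n+1}-A^n\|\le2^{-n}C_0\ep^2\quad\mbox{as long as }n\eta\le\delta/2.
\end{equation}
This is clear for $n=0$. If it holds up to $n-1$, then $A^n$ and $A^{n-1}$ are bounded by $2C_0\ep^2$ in $S_{\delta-(n-1)\eta}$. By (\ref{s5}) and Cauchy's estimate,
\[
\sup_{S_{\delta-n\eta}}\|A^{n+1}-A^n\|\le\frac{2\ep^2L}{\eta^2}\sup_{S_{\delta-(n-1)\eta}}\|A^n-A^{n-1}\|,
\]
and $2\ep^2L/\eta^2=1/2$. This proves (\ref{s6}).

We stop at $n=\lfloor\delta/(2\eta)\rfloor$. Then $\|\mathbf r\|_\infty\le C\ep^2\exp(-c/\ep)$. The iterates are real for real $t$, and $(\vz^n,y^n)-(\bar\vz,\bar y)=O(\ep^2)$ in $S_{\delta/2}$ by (\ref{s5}). Cauchy's estimates now control all time derivatives on $[0,T]$, and we conclude as in Step 2. \hfill$\square$

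\section{The singular limit}
\label{w}

\subsection{Preliminaries, notation}

We first construct the function $\Lambda$. It is here that the global condition (\ref{m5}) is used. Let
\[
\mathcal S=\big\{(t,\bY(t,x)):\ t\in[0,T],\ x\in\Ov\Omega\big\}.
\]

\begin{Lemma}\label{L2}
There are $\Lambda\in C^3([0,T]\times K)$ and $c,r>0$ such that
\begin{gather}
\nabla_Y\Lambda(t,\bY)=-(\bar\pi,a),\qquad\partial_\vt\Lambda\le-c,\label{w1}\\
\Lambda(t,\vY\,|\,\tY)\ge c\,|\vY-\tY|^2\quad\mbox{if }\vY\in K,\ {\rm dist}\big((t,\tY),\mathcal S\big)\le r.\label{w2}
\end{gather}
\end{Lemma}

\noindent{\bf Proof.} Extend $\bar\pi$ to a positive $C^3$ function on a neighbourhood of $[0,T]\times\Ov\Omega$. Let $\Omega_\delta$ be the closed $\delta$-neighbourhood of $\Omega$, and put
\[
\Lambda_0(t,\vY)=-\min_{x\in\Omega_\delta}V(t,x,\vY),\qquad\vY\in\R^2.
\]
This function is locally Lipschitz and convex in $\vY$. Moreover, $\partial_\vt\Lambda_0\le-c_0$ a.e., where $c_0>0$ is a lower bound for $\bar\pi$.

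Let $\vY=\bY(t,x_0)$. Then $\nabla_xV=0$ at $x_0$, and $\nabla_x^2V$ is positive definite in a ball of fixed radius around $x_0$. Outside this ball, $V$ exceeds its value at $x_0$ by a fixed amount on $\Ov\Omega$, by (\ref{m5}), and hence also on $\Omega_\delta$ if $\delta$ is small. Thus $x_0$ is the unique minimizer, it is non-degenerate, and it lies in the interior of $\Omega_\delta$.

By compactness and the implicit function theorem, the minimizer $x_*(t,\vY)$ is unique and of class $C^2$ in a neighbourhood $\mathcal O$ of $\mathcal S$. There we have
\[
\partial_t\Lambda_0=-\vt\,\partial_t\bar\pi(t,x_*),\qquad\nabla_Y\Lambda_0=-(\bar\pi,a)(t,x_*),\qquad\nabla_Y^2\Lambda_0=B^t(\nabla_x^2V)^{-1}B,
\]
where $B$ is the matrix with columns $\nabla\bar\pi$, $\nabla a$, evaluated at $x_*$. In particular, $\Lambda_0\in C^3(\mathcal O)$. By (\ref{m7}), $B$ is invertible on $\mathcal S$, so $\nabla_Y^2\Lambda_0$ is positive definite near $\mathcal S$. Together with convexity, this gives (\ref{w2}) for $\Lambda_0$ and all small $r$.

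Choose $\zeta\in C_c^\infty(\mathcal O)$, $0\le\zeta\le1$, equal to $1$ within distance $2r$ of $\mathcal S$. Let $\Lambda_\eta$ be a mollification of $\Lambda_0$, and set $\Lambda=\zeta\Lambda_0+(1-\zeta)\Lambda_\eta$. Then $\Lambda\in C^3$, and $\Lambda=\Lambda_0$ within distance $2r$ of $\mathcal S$. As $\eta\to0$, we have $\Lambda\to\Lambda_0$ uniformly and
\[
\partial_\vt\Lambda\le-c_0+\|\nabla\zeta\|_\infty\|\Lambda_0-\Lambda_\eta\|_\infty.
\]
Hence (\ref{w1}) holds for small $\eta$. Inequality (\ref{w2}) is unchanged if $|\vY-\tY|\le r$, and it survives for $|\vY-\tY|>r$ by uniform convergence. \hfill$\square$

\medskip

Now let $\{\tilde\vr,\tu,\tY\}$ be one of the slow families of Proposition \ref{P1}. By (\ref{m10}) and (\ref{w1}), the function $\mathbf d$ defined in (\ref{d2}) satisfies
\begin{equation}\label{w3}
\|\mathbf d\|_{C^1}\le C\ep^2.
\end{equation}
For small $\ep$, condition (\ref{d3}) therefore holds and (\ref{d8}) is available. Writing $\mathcal N(\tau)=\mathcal N(\tau\,|\,\tilde\vr,\tu,\tY)$, we deduce from (\ref{w2}) that
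\begin{equation}\label{w4}
c\,\mathcal N\le\mathcal E+\mathcal D\le C\mathcal N.
\end{equation}

Since $\tilde Z$ stays in a compact subset of $(0,\infty)$,
\begin{equation}\label{w5}
c\,|Z-\tilde Z|^2(1+Z)^{\gamma-2}\le e(Z\,|\,\tilde Z)\le C\,|Z-\tilde Z|^2(1+Z)^{\gamma-2}.
\end{equation}
As in \cite{FN}, we split the states into two classes. A state is \emph{essential} if $\frac12\min\bar Z\le Z\le2\max\bar Z$, and \emph{residual} otherwise. Recalling that $\vr=Z/\vt$ is comparable to $Z$, we get
\begin{equation}\label{w6}
h:=e(Z\,|\,\tilde Z)+\vr|\vY-\tY|^2\ge c\begin{cases}|Z-\tilde Z|^2+|\vY-\tY|^2&\mbox{for essential states},\\[2pt]1+Z^\gamma&\mbox{for residual states}.\end{cases}
\end{equation}
In particular,
\begin{equation}\label{w7}
\intO{\av\vr}\le C(1+\mathcal N).
\end{equation}

\subsection{Relative energy balance}

We estimate the right-hand side of (\ref{d8}). The first two integrals and the last one are bounded by $C\int_0^\tau\mathcal N\dt$. The others are treated in three steps.

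\medskip
{\bf Step 1:} As $\Lambda\in C^3$, formula (\ref{d6}) gives
\[
\vr|\mathcal Q|\le C\vr\,\big(|\vY-\tY|^2+|\vG-\tilde\vG|^2\big).
\]
The function $\vG$ is bounded and Lipschitz. Hence the right-hand side is at most $C(|Z-\tilde Z|^2+|\vY-\tY|^2)$ for essential states, and at most $CZ$ for residual states. By (\ref{w6}), $\vr|\mathcal Q|\le Ch$.

\medskip
{\bf Step 2:} We rewrite (\ref{d7}) as
\[
\mathcal H=(\vr G_1-\tilde\vr\tilde G_1)(\pi-\tilde\pi)+\tilde\vr\tilde G_1\,e'(Z\,|\,\tilde Z).
\]
For essential states, this is bounded by $C(|Z-\tilde Z|^2+|\vY-\tY|^2)$. For residual states, (\ref{d7}) and (\ref{m1}) give $|\mathcal H|\le C(1+Z)$. Thus $|\mathcal H|\le Ch$.

\medskip
{\bf Step 3:} By Young's inequality and (\ref{w3}),
\[
\vr\,|\vu-\tu|\,\Big|\mathbf r+\sum_j(Y_j-\tilde Y_j)\nabla d_j\Big|\le\ep^2\vr|\vu-\tu|^2+\ep^{-2}\|\mathbf r\|_\infty^2\,\vr+C\ep^2\vr|\vY-\tY|^2.
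\]
Since $\|\mathbf r\|_\infty\le C\ep^2$, we infer from (\ref{w7}) that the fourth integral in (\ref{d8}) does not exceed $C\int_0^\tau\mathcal N\dt+C\ep^{-2}\|\mathbf r\|_\infty^2$.

\medskip

Combining these bounds with (\ref{w4}) and applying Gronwall's lemma, we arrive at
\begin{equation}\label{w8}
\mathcal N(\tau)\le C\Big(\mathcal N(0)+\ep^{-2}\|\mathbf r\|_\infty^2\Big)\quad\mbox{for a.a.\ }\tau\in(0,T).
\end{equation}
In view of Proposition \ref{P1}, this proves Theorem \ref{T3}.

\subsection{Rate of convergence}

Take the slow family with $n=1$, so that the last term in (\ref{w8}) is $O(\ep^6)$. By (\ref{m10}), (\ref{w5}) and (\ref{w7}), each of the two quantities $\mathcal N(\tau\,|\,\tilde\vr,\tu,\tY)$ and $\mathcal N(\tau\,|\,\bar\vr,\bu,\bY)$ is bounded by a constant times the other, plus $C\ep^4$. Hence (\ref{w8}) implies (\ref{m8}).

Next, we have
\[
|\vr-\bar\vr|+|p-\bar p|\le C\big(|Z-\bar Z|+e(Z\,|\,\bar Z)+\vr|\vY-\bY|\big).
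\]
Therefore (\ref{m9}) follows from (\ref{m8}), (\ref{w6}) and the Cauchy--Schwarz inequality.

It remains to prove optimality. Take $\vp\in C_c^\infty((0,T)\times\Omega;\R^2)$ in (\ref{m3}), subtract the balance relation, and divide by $\ep^2$. The defect term tends to zero, since $\mathcal D=O(\ep^4)$. By (\ref{m9}), the averages $\av{\vr\vu}$ and $\av{\vr\vu\otimes\vu}$ converge in $L^1$ to $\bar\vr\bu$ and $\bar\vr\bu\otimes\bu$. Consequently,
\begin{multline*}
\frac1{\ep^2}\int_0^T\!\!\intO{\av{(p-\bar p)\,\Div\vp-(\vr M-\bar\vr\bar M)\nabla a\cdot\vp-(\vr-\bar\vr)\nabla\Phi\cdot\vp}}\dt\\
\longrightarrow\int_0^T\!\!\intO{\bar\vr\,(\partial_t\bu+\bu\cdot\nabla\bu)\cdot\vp}\dt.
\end{multline*}
If the first integral in (\ref{m9}) is $o(\ep^2)$ along a sequence $\ep\to0$, the limit vanishes for every $\vp$. Thus $\partial_t\bu+\bu\cdot\nabla\bu\equiv0$. This completes the proof of Theorem \ref{T2}.

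\section{Existence of dissipative solutions}
\label{e}

We prove Theorem \ref{T1}(i) by a Galerkin scheme in which $\vr$ and $\vY$ are transported exactly. Let $V_n$ be increasing finite-dimensional spaces of smooth vector fields tangent to $\partial\Omega$, whose union is dense in the space of tangent $C^1$ fields. Choose $\vu_{0,n}\in V_n$ converging to $\vu_0$ in $L^2$.

We look for $\vu_n(t)\in V_n$ with $\vu_n(0)=\vu_{0,n}$. The functions $\vr_n$, $\vY_n$ are obtained from (\ref{i1}), (\ref{i2}) along the flow $X_n$ of $\vu_n$, and we require that
\begin{multline}\label{e1}
\frac{\rm d}{{\rm d}t}\intO{\Big(\ep^2\vr_n+\frac1n\Big)\vu_n\cdot\vp}\\
=\intO{\Big(\ep^2\vr_n\vu_n\otimes\vu_n:\nabla\vp+p(Z_n)\,\Div\vp-\vr_n(M_n\nabla a+\nabla\Phi)\cdot\vp\Big)}
\end{multline}
for all $\vp\in V_n$. In the variables $(X_n,\vY_n\circ X_n,\vu_n)\in C^1\times L^\infty\times V_n$, this is an ordinary differential equation with a locally Lipschitz right-hand side. By (\ref{m1}), $\vY_n$ stays in $K$.

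The chain rule along trajectories shows that (\ref{m2}) holds with equality. Testing (\ref{e1}) with $\vu_n$ gives
\begin{equation}\label{e2}
\frac{\rm d}{{\rm d}t}\intO{\Big(E_n+\frac1{2n}|\vu_n|^2\Big)}=\intO{\vr_n(\pi_nG_1+aG_2)}.
\end{equation}
The right-hand side is bounded by (\ref{m1}), and the total mass is conserved. As all norms on $V_n$ are equivalent, the solution exists on $[0,T]$. Moreover, $\vr_n^\gamma+\vr_n|\vu_n|^2+\frac1n|\vu_n|^2$ is bounded in $L^\infty(0,T;L^1(\Omega))$, uniformly in $n$.

Along a subsequence, $(\vr_n,\sqrt{\vr_n}\,\vu_n,\vY_n)$ generates a Young measure. Define $\mathcal D\ge0$ as the weak-$*$ limit in $L^\infty(0,T)$ of
\[
\intO{\Big(\frac{\ep^2}2\vr_n|\vu_n|^2+e(Z_n)\Big)}-\intO{\av{\frac{\ep^2}2\vr|\vu|^2+e(Z)}}.
\]
All integrands in (\ref{m2}), the source term in (\ref{e2}), and the terms of (\ref{e1}) that are bounded by a multiple of $\vr_n(1+|\vu_n|)$ are equi-integrable. They converge to their averages. This gives (\ref{m2}) and (\ref{m4}).

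The term $\frac1n\vu_n$ in (\ref{e1}) tends to zero in $L^2$. Finally, $\ep^2|\vr_n\vu_n\otimes\vu_n|$ is twice the kinetic energy, and $p(Z_n)=(\gamma-1)e(Z_n)$. A pointwise bound of one function by another is inherited by their concentration defects, see \cite[Lemma 2.1]{FGSW}. We therefore obtain (\ref{m3}), first for finite sums of products $\psi(t)\vp(x)$ with $\vp\in V_n$, and then in general by density.

\section{Concluding remarks}
\label{c}

Our results concern symmetric flows only. We do not derive the three-dimensional semigeostrophic system. Without symmetry, $M$ is acted upon by the pressure gradient, (\ref{m2}) is lost, and instabilities growing on the fast time scale are to be expected.

The aspect ratio of the container is fixed. If the vertical acceleration in (\ref{i3}) carries an additional small factor, the estimates remain valid, but the constants are no longer uniform in that factor. This is due to the first integral in (\ref{d8}).

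The argument also stops when the balanced flow develops a front or ceases to satisfy (\ref{m5}). Whether the weak solutions obtained by optimal transport describe the limit after that time is left open.

Finally, the slow families in Theorem \ref{T3} are approximate solutions. We do not claim that an exactly invariant slow manifold exists. Indeed, exponentially small waves are known to be generated in model problems, see \cite{Van}.

\end{document}
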